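\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Mat}{\mathbb M}
\newcommand{\U}{\mathcal U}
\newcommand{\Nor}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\title[Ioana's dichotomy for wreath products]{A short proof of Ioana's dichotomy for wreath product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ioana showed that a relatively rigid subalgebra of a wreath product $B\wr G$ has a corner which embeds into $L(G)$ or into a finite tensor power of $B$, and deduced unitary conjugacy when the normalizer generates a factor. We give a short proof, for an arbitrary finite von Neumann algebra $B$. It needs no malleable deformation. Both alternatives come from one estimate on the angle between two subspaces, computed in the algebra $B\oplus(B\overline\otimes B)$.
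\end{abstract}

\maketitle

\section{Introduction}

Popa's deformation/rigidity theory locates a rigid subalgebra by testing it against deformations of the ambient algebra. A von Neumann subalgebra $Q$ of a finite von Neumann algebra $(M,\tau)$ is \emph{relatively rigid} \cite{Po1} if every sequence of normal, subunital, subtracial, completely positive maps on $M$ that tends to the identity pointwise in $\|\cdot\|_2$ does so uniformly on the unit ball of $Q$.

Let $(B,\tau)$ be a finite von Neumann algebra and, as in \cite[1.4]{Io1}, let $G$ be a countably infinite group. For $F\subset G$ write $B^F=\overline\bigotimes_FB$. The \emph{wreath product} $B\wr G$ is the crossed product $B^G\rtimes G$ by the Bernoulli shift. Popa \cite{Po2} located its rigid subalgebras when the shift is malleable, and Ioana \cite[Theorems 0.1 and 3.6]{Io1} did so for every base $B$. We give a new proof of Ioana's theorem. Below, $Q\prec N$ means that a corner of $Q$ embeds into $N$ inside $M$.

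\begin{theorem}[Ioana]\label{main}
Let $Q$ be a relatively rigid von Neumann subalgebra of $M=B\wr G$. Then $Q\prec L(G)$, or $Q\prec B^F$ for some finite set $F\subset G$.

Suppose in addition that $Q$ is diffuse and that $P=\Nor_M(Q)''$ is a factor.
\begin{itemize}
\item[(i)] If $Q\prec L(G)$, there are $d\ge1$ and $w\in\Mat_{1,d}(M)$ with $ww^*=1$ and $w^*Pw\subset\Mat_d(L(G))$. If moreover $G$ is ICC, there is $u\in\U(M)$ with $uQu^*\subset uPu^*\subset L(G)$.
\item[(ii)] If $Q\prec B^F$ with $F$ finite and $B$ is a factor, there are $u\in\U(M)$ and finite sets $L,K\subset G$ with $uQu^*\subset B^L$ and $uPu^*\subset\sum_{g\in K}B^Gu_g$.
\end{itemize}
\end{theorem}

The arXiv version of \cite{Io1} states the unitary conjugacy in (i) without the ICC hypothesis, although its application in \cite[Theorem 4.1]{Io1} assumes it. Remark \ref{icc} shows that the conjugacy is false without this hypothesis. The first assertion of (i) is the substitute valid for all $G$.

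The proof in \cite{Io1} uses a one-parameter automorphism group $(\theta_t)$ of $(B*L(\mathbb Z))\wr G$. Rigidity gives an intertwiner between $Q$ and $\theta_t(Q)$ for a small $t$, and the argument then branches. If $Q\not\prec B^G$, one controls the commutant of $Q$ in the larger algebra, doubles $t$ repeatedly by means of a symmetry, and analyzes the resulting intertwiner at $t=1$ to get $Q\prec L(G)$. If $Q\prec B^G$, a second argument gives $Q\prec B^F$. The later versions \cite[Theorem 4.2]{IPV}, \cite[Section 3]{CPS} and \cite[Theorem 3.3]{BV} are built on the same free product deformation.

We replace that deformation by the two obvious embeddings $\alpha,\beta$ of $B$ into $B\oplus(B\overline\otimes B)$. Rigidity gives $v\neq0$ with $\alpha(u)v=v\beta(u)$ for $u\in\U(Q)$. Once $v$ is approximated by a finite sum of elementary tensors, the two sides of this equation lie near two explicit subspaces, which split as tensor products over $G$. A computation in one tensor factor shows that these subspaces meet at a positive angle. So $\alpha(u)v$ lies near their intersection, from which both alternatives can be read off. The free product, the commutant estimate, the doubling, the analysis at $t=1$ and the branching all disappear.

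The closest earlier argument is \cite[Lemma 2.4]{Io1}, which compares two subspaces at one small value of $t$ in order to treat subalgebras of $B^G$. That idea is Ioana's. See also \cite[Theorem 2.1]{Io2} on generalized Bernoulli actions with abelian base, whose proof, as far as we recall, also stays at one value of $t$. What we add is a choice of embeddings and subspaces for which this comparison proves the whole dichotomy for every base. The associated completely positive maps form the tensor length deformation of \cite{Io1,IPV}. For abelian $B$, the pair $\alpha,\beta$ is the familiar coupling that resamples each coordinate independently. It is used for a different purpose in \cite[Section 3]{Zh}. The passage from corners to unitary conjugacy follows \cite[Sections 3 and 4]{Po2}, \cite[Proposition 12]{OP} and \cite[Lemma 1.5]{Io1}. We prove it in full, so that beyond textbook facts the proof of Theorem \ref{main} quotes only Popa's intertwining criterion.

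Section 1 recalls that criterion and proves (i) and (ii). Section 2 defines the embeddings and computes the angle. Section 3 proves the dichotomy, using only \ref{popa} and \ref{notation} from Section 1.

\section{Technical results}

Finite von Neumann algebras carry a fixed faithful normal tracial state $\tau$. Subalgebras are unital, while $*$-homomorphisms are normal but not necessarily unital. We write $E_N$ for the trace-preserving conditional expectation onto $N$, and $\Tr(x)=\sum_i\tau(x_{ii})$ for $x\in\Mat_n(M)$.

The following is \cite[Theorem 2.1 and Corollary 2.3]{Po2}. See also \cite[Appendix C]{Va} and \cite[Theorem F.12]{BO}.

\begin{theorem}[Popa]\label{popa}
For von Neumann subalgebras $Q,N$ of $(M,\tau)$, the following conditions are equivalent. We write $Q\prec N$ when they hold.
\begin{itemize}
\item[(a)] There are projections $q\in Q$, $p\in N$, a $*$-homomorphism $\psi:qQq\to pNp$ and a non-zero partial isometry $v\in qMp$ with $xv=v\psi(x)$ for all $x\in qQq$.
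\item[(b)] There are $n\geq1$, a $*$-homomorphism $\psi:Q\to\Mat_n(N)$ and a non-zero partial isometry $v\in\Mat_{1,n}(M)$ with $xv=v\psi(x)$ for all $x\in Q$.
\item[(c)] No net $(w_i)$ in $\U(Q)$ satisfies $\|E_N(aw_ib)\|_2\to0$ for all $a,b\in M$.
\end{itemize}
\end{theorem}

In (b), $vv^*$ commutes with $Q$, and $v^*v\le\psi(1)$ commutes with $\psi(Q)$. If $Q\not\prec N_1$ and $Q\not\prec N_2$, then a single net violates (c) for both algebras. To see this, apply the theorem in $M\oplus M$ to $N_1\oplus N_2$ and the diagonal copy of $Q$.

\begin{notation}\label{notation}
From now on $M=B\wr G$, with canonical unitaries $u_g$ and shift $\sigma_g=\operatorname{Ad}u_g$. Thus $\sigma_g(B^F)=B^{gF}$. Note that $F\cap gF=\emptyset$ exactly when $g\notin FF^{-1}$. An elementary tensor in $B^G$ always has only finitely many entries different from $1$. If $W\subset B$ is a finite-dimensional subspace containing $1$ and $F$ is finite, we put $W^F=\bigotimes_FW\subset B^F$.
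\end{notation}

\begin{lemma}\label{mixing}
Let $(N,\mathcal S)$ be either $(L(G),L(G))$ or $(B^F,\sum_{g\in FF^{-1}}B^Gu_g)$ with $F$ finite and non-empty. Let $Q$ be a diffuse finite von Neumann algebra and $\psi,\psi':Q\to\Mat_n(N)$ be $*$-homomorphisms. If $y\in\Mat_n(M)$ satisfies $y=y\psi(1)$ and $\psi'(x)y=y\psi(x)$ for all $x\in Q$, then $y\in\Mat_n(\mathcal S)$.
\end{lemma}

\begin{proof}
The orthogonal projection onto the $\|\cdot\|_2$-closure of $\mathcal S$ is $N$-bimodular and maps $M$ into $\mathcal S$. So we may assume that the entries of $y$ are orthogonal to $\mathcal S$, and must show that $y=0$. Take $w_m\in\U(Q)$ tending weakly to $0$. Then $\|y\|_2^2=\langle\psi'(w_m)y,y\psi(w_m)\rangle$. Passing to entries, it suffices to prove that
\[
\langle x'_m\xi,\eta x_m\rangle\to0
\]
whenever $\xi,\eta\perp\mathcal S$ and $(x_m),(x'_m)$ are bounded weakly null sequences in $N$. By density we may take $\xi=au_g$ and $\eta=bu_h$, with $a,b$ elementary tensors.

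In the first case we may take $\tau(a)=\tau(b)=0$. The inner product is bounded in modulus by $\|x_m\|_2\|E_{L(G)}(b^*x_m'a)\|_2$, and
\[
E_{L(G)}(b^*x'_ma)=\sum_{k\in G}\tau(x'_mu_k^*)\,\tau(b^*\sigma_k(a))\,u_k.
\]
This tends to $0$, because $\tau(b^*\sigma_k(a))=0$ for all but finitely many $k$.

In the second case we may take $g,h\notin FF^{-1}$. The inner product vanishes unless $g=h$. Write $a=a_1\otimes a_2$ and $b=b_1\otimes b_2$ in $B^F\overline\otimes B^{G\setminus F}$. Since $gF\subset G\setminus F$, for $g=h$ the inner product equals $\tau(b_1^*x'_ma_1)\,\tau(\sigma_g(x_m^*)b_2^*a_2)$, which tends to $0$.
\end{proof}

In the next two corollaries, $Q\subset M$ is diffuse and $P=\Nor_M(Q)''$ is a factor. We use that $Q'\cap M\subset P$ and that $\Nor_M(Q)$ spans a weakly dense subspace of $P$.

\begin{corollary}\label{first}
If $Q\prec L(G)$, the conclusions of Theorem \ref{main}(i) hold.
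\end{corollary}

\begin{proof}
Take $\psi,v$ as in \ref{popa}(b). For $a\in\Nor_M(Q)$, the element $y=v^*av$ satisfies $\psi(axa^*)y=y\psi(x)$ for all $x\in Q$. Hence Lemma \ref{mixing} gives $v^*Pv\subset\Mat_n(L(G))$.

Since $vv^*$ is a non-zero projection in the finite factor $P$, there are partial isometries $a_1,\dots,a_m\in P$ with $a_j^*a_j\le vv^*$ and $\sum_ja_ja_j^*=1$. The row $w=(a_1v,\dots,a_mv)$, of length $d=mn$, satisfies $ww^*=1$ and $w^*Pw\subset\Mat_d(L(G))$.

If $G$ is ICC, then $L(G)$ is a factor. As $\Tr(w^*w)=1$, there is a column $b\in\Mat_{d,1}(L(G))$ with $bb^*=w^*w$ and $b^*b=1$. Take $u=(wb)^*$.
\end{proof}

\begin{corollary}\label{second}
If $B$ is a factor and $Q\prec B^F$ with $F$ finite, the conclusion of Theorem \ref{main}(ii) holds.
\end{corollary}

\begin{proof}
Take $\psi,v$ as in \ref{popa}(b). Since $\psi(Q)$ is non-zero and diffuse, $B$ is a II$_1$ factor. Fix $s\in G\setminus F$ and put $L=F\cup\{s\}$. Lemma \ref{mixing}, applied to the set $\{s\}$, gives $(B^{\{s\}})'\cap M\subset B^G$. Therefore $(B^{G\setminus F})'\cap M=B^F$.

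Call a partial isometry $w\in\Mat_{1,n}(M)$ \emph{good} if $ww^*\in Q'\cap M$ and $w^*Qw\subset\Mat_n(B^L)$.

\smallskip
\emph{Claim.} For each non-zero projection $e\in Q'\cap M$ there is a good $w\ne0$ with $ww^*\le e$.
\smallskip

The projection $\bigvee_{a\in\Nor_M(Q)}avv^*a^*$ is central in $P$, so it equals $1$. Thus $eav\ne0$ for some $a\in\Nor_M(Q)$. Replacing $\psi$ by $\psi(a^*\cdot a)$ and $v$ by the polar part of $eav$, we may assume that $vv^*\le e$.

Put $p=\psi(1)$ and $R=\psi(Q)'\cap p\Mat_n(M)p$. View $B^{G\setminus F}$ diagonally in $\Mat_n(M)$. Then $R$ contains $v^*v$ and $B^{G\setminus F}p$, so its center lies in $\Mat_n(B^F)$. Choose a non-zero central projection $z\in R$ and $t\in(0,1]$ such that the center-valued trace of $v^*v$ in $R$ is at least $tz$. Let $r\in B^{\{s\}}$ be a projection of trace $t$. Since $\Tr(xr)=t\Tr(x)$ for $x\in\Mat_n(B^F)$, the projection $zr\in R$ has center-valued trace $tz$. So there is $c\in R$ with $c^*c=zr$ and $cc^*\le v^*v$. Then $w=vc$ satisfies $xw=w\psi(x)$ and $w^*xw=zr\psi(x)\in\Mat_n(B^L)$ for $x\in Q$. This proves the claim.

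By maximality, there are good $w_j$ with $\sum_jw_jw_j^*=1$. Since $B^L$ is a II$_1$ factor and $\sum_j\Tr(w_j^*w_j)=1$, there are $b_j\in\Mat_{n,1}(B^L)$ with $b_jb_j^*=w_j^*w_j$ and $\sum_jb_j^*b_j=1$. The unitary $u=\sum_jb_j^*w_j^*$ satisfies
\[
uxu^*=\sum_jb_j^*(w_j^*xw_j)b_j\in B^L\qquad(x\in Q).
\]
Finally, Lemma \ref{mixing} with $n=1$ places every unitary normalizing $uQu^*$ in $\sum_{g\in LL^{-1}}B^Gu_g$. This space is weakly closed, so it contains $uPu^*$.
\end{proof}

\section{Two embeddings and their angle}

\begin{definition}\label{embeddings}
Fix $0<\rho<1$. Give $\tilde B=B\oplus(B\overline\otimes B)$ the trace $a\oplus c\mapsto\rho\,\tau(a)+(1-\rho)(\tau\otimes\tau)(c)$. Define unital trace-preserving embeddings $\alpha,\beta:B\to\tilde B$ and a map $E:\tilde B\to B$ by
\[
\alpha(b)=b\oplus(b\otimes1),\qquad\beta(b)=b\oplus(1\otimes b),
\]
\[
E(a\oplus c)=\rho a+(1-\rho)(\mathrm{id}\otimes\tau)(c).
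\]
Thus $E=\alpha^{-1}\circ E_{\alpha(B)}$ and
\begin{equation}\label{Ebeta}
E(\beta(b))=\rho b+(1-\rho)\tau(b)1.
\end{equation}
Let $\tilde M=\tilde B\wr G$. Acting in every tensor factor and fixing the $u_g$, these maps extend to embeddings $\alpha,\beta:M\to\tilde M$ and to $E=\alpha^{-1}\circ E_{\alpha(M)}:\tilde M\to M$. Put $\phi_\rho=E\circ\beta:M\to M$.
\end{definition}

The map $E$ preserves the trace, contracts $\|\cdot\|_2$, and satisfies $E(\alpha(x)z)=xE(z)$ for $x\in M$, $z\in\tilde M$. The map $\phi_\rho$ is normal, unital, trace-preserving and completely positive. If $a$ is an elementary tensor with $m$ entries of trace zero and all other entries $1$, then $\phi_\rho(au_g)=\rho^mau_g$ by \eqref{Ebeta}. Hence $\phi_\rho$ is a positive operator on $L^2(M)$, and $\phi_\rho\to\mathrm{id}$ pointwise in $\|\cdot\|_2$ as $\rho\to1$.

Write $p_X$ for the orthogonal projection onto a closed subspace $X$ of a Hilbert space, and $d(\zeta,X)$ for the distance from a vector $\zeta$ to $X$.

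\begin{definition}
Let $0\le c<1$. A triple $(X,Y,Z)$ of closed subspaces is \emph{$c$-separated} if $Z\subset X\cap Y$ and $\|p_Xp_Y-p_Z\|\le c$.
\end{definition}

The condition is symmetric in $X$ and $Y$, by taking adjoints. The inequality amounts to $\|p_Y\xi\|\le c\|\xi\|$ for all $\xi\in X\ominus Z$. In classical terms, $Z=X\cap Y$ and $c$ bounds the cosine of the Friedrichs angle. We need two standard properties.

\begin{lemma}\label{angle}
{\rm(a)} If $(X,Y,Z)$ is $c$-separated, then every vector $\zeta$ satisfies
\[
(1-c)\,d(\zeta,Z)\le d(\zeta,X)+d(\zeta,Y).
\]

{\rm(b)} Direct sums of $c$-separated triples are $c$-separated. So is the tensor product of $c$-separated triples $(X_s,Y_s,Z_s)_{s\in G}$, formed along unit vectors belonging to the $Z_s$.
\end{lemma}

\begin{proof}
(a) The operator $p_Xp_Y-p_Z$ vanishes on $Z$. Hence
\begin{align*}
d(\zeta,Z)&\le\|\zeta-p_Xp_Y\zeta\|+\|(p_Xp_Y-p_Z)\zeta\|\\
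&\le d(\zeta,X)+d(\zeta,Y)+c\,d(\zeta,Z).
\end{align*}

(b) The case of direct sums is clear. On $Z_s\oplus Z_s^\perp$ we have $p_{X_s}p_{Y_s}=1\oplus T_s$ with $\|T_s\|\le c$. The ambient tensor product is the orthogonal sum, over finite $S\subset G$, of the spaces $\bigotimes_{s\in S}Z_s^\perp\otimes\bigotimes_{s\notin S}Z_s$. The operator $\bigotimes_sp_{X_s}p_{Y_s}$ preserves each of them. It is the identity there if $S=\emptyset$, and has norm at most $c^{|S|}\le c$ otherwise.
\end{proof}

Put $H=L^2(B)$. Then $L^2(\tilde B)=H\oplus(H\otimes H)$, where the squared norms of the summands carry the weights $\rho$ and $1-\rho$. For a finite-dimensional subspace $W\subset B$ containing $1$, set
\[
\tilde W=W\oplus(W\otimes W),\qquad X^+=H\oplus(H\otimes W),\qquad Y^+=H\oplus(W\otimes H).
\]
The union of the spaces $\tilde W$ is dense in $L^2(\tilde B)$, and
\begin{equation}\label{modules}
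\alpha(B)\tilde W\subset X^+,\qquad\tilde W\beta(B)\subset Y^+.
\end{equation}

\begin{lemma}\label{site}
Each row of the following table is a $\sqrt\rho$-separated triple in $L^2(\tilde B)$ with $1\in Z$.
\[
\begin{array}{c|ccc}
 &X&Y&Z\\ \hline
\mathrm{I}&\alpha(H)&Y^+&\alpha(W)\\
\mathrm{II}&X^+&\beta(H)&\beta(W)\\
\mathrm{III}&\alpha(H)&\beta(H)&\C1\\
\mathrm{IV}&X^+&Y^+&H\oplus(W\otimes W)
\end{array}
\]
\end{lemma}

\begin{proof}
In each row, $1\in Z\subset X\cap Y$. If $\xi\in H\ominus W$, the projection of $\alpha(\xi)=\xi\oplus(\xi\otimes1)$ onto $Y^+$ is $\xi\oplus0$, which has norm $\sqrt\rho\,\|\xi\|_2$. This gives row I, and row II is symmetric. Row III follows from row I with $W=\C1$, because $\beta(H)\subset Y^+$. In row IV we have $p_Xp_Y=p_Z$.
\end{proof}

\section{Relatively rigid subalgebras of wreath products}

\begin{theorem}\label{dichotomy}
Let $Q\subset M$ be a von Neumann subalgebra. Suppose there are $\rho\in(0,1)$ and $\delta>0$ with $\tau(u^*\phi_\rho(u))\ge\delta$ for all $u\in\U(Q)$. Then $Q\prec L(G)$, or $Q\prec B^L$ for some finite set $L\subset G$.
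\end{theorem}

\begin{proof}
Let $v\in\tilde M$ be the element of least $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of $\{\alpha(u)^*\beta(u):u\in\U(Q)\}$. The isometries $z\mapsto\alpha(u)^*z\beta(u)$ preserve this hull, so they fix $v$:
\begin{equation}\label{intertwiner}
\alpha(u)v=v\beta(u)\qquad(u\in\U(Q)).
\end{equation}
Put $y=E(v)\in M$. Since $\tau(\alpha(u)^*\beta(u))=\tau(u^*\phi_\rho(u))$, we have $\|y\|_2\ge\tau(y)=\tau(v)\ge\delta$.

Let $\varepsilon=(1-\sqrt\rho)\delta/4$. Choose $W$ as in Section 2, finite non-empty sets $S,F_0\subset G$, and $v_0\in\sum_{h\in S}\tilde W^{F_0}u_h$ with $\|v-v_0\|_2\le\varepsilon$. With $F=F_0\cup S^{-1}F_0$, we have both
\begin{equation}\label{support}
v_0\in\sum_{h\in S}u_h\tilde W^F\qquad\text{and}\qquad v_0\in\sum_{h\in S}\tilde W^Fu_h.
\end{equation}

For $k,s\in G$, let $(X_{k,s},Y_{k,s},Z_{k,s})$ be the following row of Lemma \ref{site}:
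\[
\begin{array}{rlcrl}
\mathrm{I}&\text{if }s\in F\setminus kF,&\quad&\mathrm{II}&\text{if }s\in kF\setminus F,\\
\mathrm{III}&\text{if }s\notin F\cup kF,&&\mathrm{IV}&\text{if }s\in F\cap kF.
\end{array}
\]
Thus $X_{k,s}$ is $X^+$ for $s\in kF$ and $\alpha(H)$ otherwise, while $Y_{k,s}$ is $Y^+$ for $s\in F$ and $\beta(H)$ otherwise. Inside $L^2(\tilde M)=\bigoplus_k\big(\bigotimes_sL^2(\tilde B)\big)u_k$, put
\[
\mathcal X=\bigoplus_{k\in G}\Big(\bigotimes_{s\in G}X_{k,s}\Big)u_k,
\]
and define $\mathcal Y$ and $\mathcal Z$ in the same way. By Lemma \ref{angle}(b), the triple $(\mathcal X,\mathcal Y,\mathcal Z)$ is $\sqrt\rho$-separated.

If $a\in B^G$ is an elementary tensor and $w\in\tilde W^F$, then \eqref{modules} gives
\begin{align*}
\alpha(au_g)\,u_hw&=\alpha(a)\sigma_{gh}(w)\,u_{gh}\in\mathcal X,\\
wu_h\,\beta(au_g)&=w\beta(\sigma_h(a))\,u_{hg}\in\mathcal Y.
\end{align*}
By \eqref{support} and density, $\alpha(M)v_0\subset\mathcal X$ and $v_0\beta(M)\subset\mathcal Y$. So the vector in \eqref{intertwiner} is within $\varepsilon$ of both $\mathcal X$ and $\mathcal Y$. Lemma \ref{angle}(a) now gives
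\begin{equation}\label{close}
d(\alpha(u)v,\mathcal Z)\le\frac{2\varepsilon}{1-\sqrt\rho}=\frac\delta2\qquad(u\in\U(Q)).
\end{equation}

We return to $M$ by applying $E$. By \eqref{Ebeta}, $E$ maps the space $Z$ into $W$ in rows I and II, and into $\C1$ in row III. Row IV occurs only for $k$ in the finite set $K=FF^{-1}$. Hence, with $L=KF$,
\[
E(\mathcal Z)\subset\mathcal V:=\bigoplus_{k\notin K}W^{F\cup kF}u_k\ \oplus\ \bigoplus_{k\in K}L^2(B^L)u_k.
\]
Since $E(\alpha(u)v)=uy$, \eqref{close} gives $d(uy,\mathcal V)\le\delta/2$. As $\|uy\|_2\ge\delta$, it follows that $\|p_{\mathcal V}(uy)\|_2\ge\delta/2$.

Let $a_1,\dots,a_m$ be an orthonormal basis of $W^F$. For $k\notin K$ the sets $F$ and $kF$ are disjoint, so the elements $a_iu_ka_j=a_i\sigma_k(a_j)u_k$ form an orthonormal basis of $W^{F\cup kF}u_k$. Moreover, $\sum_{k\in G}|\langle x,a_iu_ka_j\rangle|^2=\|E_{L(G)}(a_i^*xa_j^*)\|_2^2$ for all $x\in M$. Therefore every $u\in\U(Q)$ satisfies
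\[
\frac{\delta^2}4\le\sum_{i,j=1}^m\|E_{L(G)}(a_i^*\,u\,ya_j^*)\|_2^2+\sum_{k\in K}\|E_{B^L}(u\,yu_k^*)\|_2^2.
\]
Both sums are finite. By Theorem \ref{popa} and the observation following it, $Q\prec L(G)$ or $Q\prec B^L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\phi_\rho\to\mathrm{id}$ pointwise as $\rho\to1$, relative rigidity gives $\rho\in(0,1)$ with $\|\phi_\rho(u)-u\|_2\le1/2$ for all $u\in\U(Q)$. So Theorem \ref{dichotomy} applies with $\delta=1/2$ and proves the dichotomy. Assertions (i) and (ii) are Corollaries \ref{first} and \ref{second}.
\end{proof}

\begin{remark}\label{icc}
The unitary conjugacy in (i) can fail when $G$ is not ICC. Take $B=\C^2$, $\Gamma=SL_3(\mathbb Z)$ and $G=\Gamma\times\langle c\rangle$, where $c$ has order $2$. Then $M$ is a II$_1$ factor, and $z=(1+u_c)/2$ is a central projection of $L(G)$ of trace $1/2$. Choose $w\in M$ with $w^*w=z$ and $ww^*=1-z$, and let $Q$ be generated by $L(\Gamma)z$ and $w$. Then $Q\cong\Mat_2(L(\Gamma))$ is a II$_1$ factor with property (T) \cite{CJ}, so it is relatively rigid in $M$ \cite[Section 4]{Po1}.

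If $x\in Q'\cap M$, then $xz$ commutes with $L(\Gamma)$. By Lemma \ref{mixing} it lies in $L(G)z=L(\Gamma)z$, hence in $\C z$. Since $x$ also commutes with $w$, it is a scalar. Thus $Q'\cap M=\C1$, and in particular $P$ is a factor.

Now $Q\not\prec B^F$ for finite $F$, because $B^F$ is finite-dimensional. On the other hand, no unitary $u$ satisfies $uQu^*\subset L(G)$, because $u^*zu$ would then belong to $Q'\cap M$.
\end{remark}

\end{document}
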